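\documentclass{amsart}
\usepackage{amsmath,amssymb}

\title{Surfaces whose flecnodal curve consists of lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\IP}{\mathbb{P}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\GL}{GL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
In degrees $d=4,6,8,12$, the smooth surfaces with the largest known number of
lines contain $d(7d-12)$ of them. We prove that these four surfaces and the
cubics are the only smooth complex surfaces in $\IP_3$, of any degree $d\geq3$,
whose flecnodal curve is a union of lines. Equivalently, they are the only ones
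which attain Clebsch's bound when lines are counted with multiplicity. We also
derive the number $d(7d-12)$ from a residue formula.
\end{abstract}

\maketitle

\section{Introduction}

The maximal number $\ell(d)$ of lines on a smooth complex surface $X\subset\IP_3$
of degree $d\geq3$ has been studied since Salmon and Clebsch through the
\emph{flecnodal divisor} $\cF$. Its support is the set of points where some line
has contact at least four with $X$. It is cut out by a surface of degree $11d-24$
and contains all the lines, so $\ell(d)\leq d(11d-24)$ \cite{Cl}. Segre \cite{Se}
and Bauer--Rams \cite{BR} refined this argument, the latter to
$\ell(d)\leq 11d^2-30d+18$. One knows that $\ell(4)=64$ \cite{Se,RS1,DIS} and
$85\leq\ell(5)\leq127$ \cite{YZ,RS2}.

The Fermat surface has $3d^2$ lines. Four surfaces have many more. Let
$$
P_4=y(x^3+y^3),\quad P_6=xy(x^4-y^4),\quad P_{12}=xy(x^{10}+11x^5y^5-y^{10})
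$$
be the forms whose roots are the vertices of a tetrahedron, an octahedron and an
icosahedron, and put
\begin{align*}
X_d&:\ P_d(x,y)=P_d(t,z)\qquad(d=4,6,12),\\
X_8&:\ \sum_i x_i^8+14\sum_{i<j}x_i^4x_j^4+168\,x_0^2x_1^2x_2^2x_3^2=0.
\end{align*}
Schur's quartic $X_4$ has $64$ lines. The surfaces $X_6$ and $X_{12}$ have $180$
and $864$ lines \cite{CHM,BS}, and Boissi\`ere and Sarti \cite{BS} found $352$
lines on Maschke's octic $X_8$. They noticed that these four numbers are the values
of $d(7d-12)$, an upper bound which they had obtained for surfaces with $d$
coplanar lines of the first kind. This led them to expect surfaces with $d(7d-12)$
lines in every degree. One would like to know what the four surfaces have in
common, and whether they are the beginning of a series. We give an intrinsic
property which they share, and prove that it has no further examples.

\medskip
\noindent{\bf Theorem \ref{main}. }{\it Let $X\subset\IP_3$ be a smooth surface of
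degree $d\geq3$. The flecnodal divisor of $X$ is supported on lines if and only if
$X$ is a cubic or is projectively equivalent to $X_4$, $X_6$, $X_8$ or $X_{12}$.}
\medskip

This settles the equality case of Clebsch's bound, for lines counted with their
multiplicities in $\cF$. No symmetry of $X$ is assumed, and the main part of the
proof consists in constructing automorphisms. The common formula for the number of
lines holds under a weaker hypothesis:

\medskip
\noindent{\bf Theorem \ref{count}. }{\it If every component of $\cF$ is an
asymptotic curve not contained in the parabolic curve, then $X$ contains exactly
$d(7d-12)$ lines, and they are cut out by a surface of degree $7d-12$.}
\medskip

In the opposite situation, where $\cF$ is reduced and its non-linear components
are neither asymptotic nor parabolic, we show that there are at most $d(7d-13)$
lines, provided that no plane section has a point of multiplicity four or more
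(Theorem \ref{gap}). These results do not determine $\ell(d)$. We do not prove
that $d(7d-12)$ is an upper bound for arbitrary surfaces, nor do we exclude
surfaces with this number of lines and a non-linear flecnodal component.

That the flecnodal divisor of $X_4$ consists of lines is noted in \cite{BR}. Our
condition is an analogue for surfaces of the convexity of a plane foliation,
studied by Mar\'in and Pereira \cite{MP}. Two older ideas enter the proof:
Wedekind's characterization of $P_4,P_6,P_{12}$ by the vanishing of the fourth
transvectant, and the quasi-invariants of reflection groups introduced by Chalykh
and Veselov \cite{CV}. We prove what we need about both.

Section \ref{s:general} contains the local formulas. The lines are counted in
Section \ref{s:count}, and the four surfaces are checked in Section
\ref{s:examples}. The classification occupies the next three sections: we find
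the three polyhedra in Section \ref{s:vertices}, construct automorphisms in
Section \ref{s:symmetries}, and conclude in Section \ref{s:class}. Section
\ref{s:gap} proves the bound $d(7d-13)$.

\section{General results}\label{s:general}

Throughout, $X:F=0$ is a smooth surface of degree $d\geq3$ over $\IC$, and $h$ is
the class of a plane section. Affine coordinates $x,y,z$ are obtained by setting
$t=1$ in any system of homogeneous coordinates.

\subsection{The flecnodal divisor}
Write $X$ locally as a graph $z=f(x,y)$, and let $f_j(v)$ be the $j$-th derivative
of $f$ in the direction $v\in\IC^2$. This is a binary form of degree $j$ in $v$.
A direction is \emph{asymptotic} if $f_2(v)=0$, and a curve is asymptotic if its
tangent directions are. A point is \emph{parabolic} if $f_2$ is degenerate there.

The form $f_2$ represents a section of $S^2\Omega_X(d)$, and $f_3$ represents a
section of $S^3\Omega_X(d)$ modulo multiples of $f_2$. Hence
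$$
\Phi(f):=\Res(f_2,f_3)
$$
represents a section of $\cO_X(5d)\otimes K_X^{\otimes6}=\cO_X(11d-24)$. This
section is not zero (\cite[\S11.2.1]{EH}), and its divisor is $\cF$.

Give positive weights $a,b$ to $x,y$. If $g$ is weighted homogeneous of degree
$w$, then $\Phi(g)$ is weighted homogeneous of degree $5w-6a-6b$. If moreover $g$
is the initial form of $f$ at the origin and $\Phi(g)\neq0$, then $\Phi(g)$ is the
initial form of $\Phi(f)$.

Near a non-parabolic point there are two asymptotic vector fields $v_1,v_2$, which
we normalize so that one coordinate equals $1$. With $b_i:=f_3(v_i)$, the function
$\Phi(f)$ is a unit times $b_1b_2$. Suppose for instance that $v_i=(1,p)$.
Differentiating $f_2(v_i)=0$ along $v_i$ shows that $v_i(p)$ is a unit times
$b_i$. So an integral curve of $v_i$ is a line of $X$ if and only if $b_i$
vanishes on it, and
\begin{equation}\label{deriv}
v_i\bigl(f_j(v_i)\bigr)\equiv f_{j+1}(v_i)\pmod{b_i}.
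\end{equation}

\subsection{The multiplicity of a line}
Let $L:y=z=0$ be a line of $X$, and write
$$
f=y\varphi(x)+c_2(x)y^2+c_3(x)y^3+\cdots.
$$
The function $\varphi=-F_y/F_z|_L$ describes the tangent planes along $L$. It has
degree $d-1$ since $X$ is smooth. Its ramification points are the parabolic points
of $X$ on $L$. Put
$$
S:=2\varphi'\varphi'''-3\varphi''^2 .
$$
Then $S/2\varphi'^2$ is the Schwarzian derivative of $\varphi$, so $S\neq0$. At a
point of ramification index $e\geq2$, the order of $S$ is $2e-4$.

The asymptotic field tangent to $L$ is $v_1=(1,p)$, and one computes, modulo $y^2$,
\begin{equation}\label{alongL}
p\equiv-\frac{\varphi''}{2\varphi'}\,y,\qquad
f_3(v_1)\equiv\frac{S}{2\varphi'}\,y,\qquad
f_4(v_1)\equiv\frac{S'}{2\varphi'}\,y .
\end{equation}
Along $L$ the other field is $v_2=(s,1)$, where $s:=-c_2/\varphi'$. We call the
line through $(x,0,0)$ with direction $(s,1,\varphi)$ the \emph{transversal} of
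$L$ at $x$.

\begin{lemma}\label{mult}
Let $f=y\varphi+c_2y^2+\cdots$ be any holomorphic function with $S\neq0$. If the
general transversal has finite contact $k$ with the graph of $f$, then
$\Phi(f)\neq0$, and $b_1,b_2$ have orders $1$ and $k-3$ along $y=0$. Conversely,
$k$ is finite if $\Phi(f)\neq0$.
\end{lemma}

\begin{proof}
The order of $b_1$ is given by \eqref{alongL}. If $b_2=0$, the transversals lie on
the graph. If $b_2$ has order $m$ along $y=0$, then \eqref{deriv} shows
inductively that $f_{3+j}(v_2)$ has order $m-j$ for $0\leq j\leq m$. So $k=m+3$.
\end{proof}

Let $D$ be the sum of the lines of $X$ and $R:=\cF-D$. A line $L$ has multiplicity
$m_L:=k-3$ in $R$. We call it \emph{multiple} if $m_L\geq1$. These are Segre's
lines of the second kind (compare \cite{BR}).

\section{The number $d(7d-12)$}\label{s:count}

\begin{theorem}\label{count}
If every component of $\cF$ is an asymptotic curve not contained in the parabolic
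curve, then $R\sim(4d-12)h$ and $D\sim(7d-12)h$. In particular $X$ contains
exactly $d(7d-12)$ lines.
\end{theorem}

\begin{proof}
We construct a logarithmic form with residue divisor $R-(4d-12)h$.

$\bullet$ Outside $\cF$ there is a unique decomposition
$$
f_4=\theta f_3+qf_2
$$
with $\theta$ linear and $q$ quadratic in $v$, since the determinant of this linear
system is $\Phi(f)$. So $\theta$ is a meromorphic $1$-form on the graph,
holomorphic outside $\cF$. By \eqref{deriv}, $\theta(v_i)-v_i(b_i)/b_i$ is
holomorphic at non-parabolic points.

Let $g=0$ be a component of $\cF$, near a general point. We may assume that it is
tangent to $v_1$. Then $v_1(g)/g$ and $\theta(v_1)$ are holomorphic. The order of
$b_1$ along the component is $1$ if it is a line and $0$ otherwise. So its
multiplicity $m$ in $R$ is the order of $b_2$, and $\theta-m\,dg/g$ is holomorphic.
By Hartogs' theorem, for any local equation $Q$ of $R$,
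\begin{equation}\label{log}
\theta-d\log Q\quad\text{is holomorphic.}
\end{equation}

$\bullet$ For a linear form $\ell$, identify the chart $\ell\neq0$ with the
hyperplane $\ell=1$ of $\IC^4$. Let $\Theta_\ell$ be the rational $1$-form on $X$
whose value on each asymptotic vector $V$ is $\partial_V^4F/\partial_V^3F$. Since
$F$ is locally a unit times $z-f$, we have $\Theta_t=\theta+4\,d\log F_z$ where
$F_z\neq0$. So $\Theta_\ell$ satisfies \eqref{log} on its whole chart. For a point
$A$ of the cone over $X$ one has
$$
F\bigl(A+\tau(V+\lambda A)\bigr)
=(1+\lambda\tau)^dF\Bigl(A+\frac{\tau}{1+\lambda\tau}V\Bigr),
$$
so replacing $V$ by $V+\lambda A$ adds $4(d-3)\lambda$ to
$\partial_V^4F/\partial_V^3F$. Therefore
$$
\Theta_t=\Theta_\ell+(4d-12)\,d\log(\ell/t).
$$

$\bullet$ Thus $\Theta_t$ has logarithmic poles, with residue divisor
$R-(4d-12)\{t=0\}$. The residue theorem on general very ample curves shows that
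this divisor is numerically trivial. On $X$, numerical and linear equivalence
coincide.
\end{proof}

\begin{remark}
On a Fermat surface of degree $d\geq4$ the four coordinate plane sections are
parabolic components of $\cF$, so the theorem does not apply to it.
\end{remark}

The theorem does apply when $\cF$ is supported on lines, and then \eqref{log} has
a useful local consequence.

\begin{lemma}\label{index}
Suppose that $\cF$ is supported on lines. Let $o$ be a point of a line $L$, let
$e$ be the ramification index of $\varphi$ at $o$, and let
$M:=\sum_{L'\ni o}m_{L'}$. If $e=1$, then $\ord_oS=M-m_L$. If $e\geq2$, then
\begin{equation}\label{eqindex}
(e+1)(m_L+4)=2M+12.
\end{equation}
\end{lemma}

\begin{proof}
Take $o$ as origin, evaluate \eqref{log} on $v_1$ and restrict to $L$. By
\eqref{alongL},
$$
\frac{S'}{S}+m_L\frac{\varphi''}{2\varphi'}-\frac{M-m_L}{x}
$$
is holomorphic at $0$. Hence $\ord_oS+m_L(e-1)/2=M-m_L$, which gives both
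statements.
\end{proof}

\section{Examples}\label{s:examples}

\begin{proposition}\label{examples}
The flecnodal divisors of the smooth cubics and of $X_4,X_6,X_8,X_{12}$ are
supported on lines.
\end{proposition}

\begin{proof}
For a cubic, $\deg\cF=27$. For the other surfaces, it is enough to show that
$\sum_L(m_L+1)\geq d(11d-24)$. Suppose that $X$ contains $L:y=z=0$ and is invariant
under $(x:y:z:t)\mapsto(x:\zeta y:\zeta z:t)$, with $\zeta$ of order $n$. Then
$c_2=\dots=c_n=0$, so $m_L\geq n-2$.

$\bullet$ A smooth surface $\phi(x,y)=\psi(z,t)$ has exactly $d(d+\alpha)$ lines,
where $\alpha$ is the number of projectivities taking the roots of $\phi$ to those
of $\psi$ \cite[Theorem 3.1]{BS}. For $X_4,X_6,X_{12}$ we have $\alpha=6d-12$,
which gives $d(7d-12)$ lines. The remark above, with $n=6-12/d$, applies in
suitable coordinates to each of the $d^2$ lines joining a root of $\phi$ to a root
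of $\psi$. So $\sum m_L\geq d(4d-12)$, as required.

$\bullet$ The octic $X_8$ has $352$ lines \cite[\S5.3]{BS}, which form two orbits
of lengths $160$ and $192$ under its automorphism group \cite[\S3.3]{BG}. Its
equation is invariant under the bi-octahedral group \cite[\S5.3]{BS}. An element
of order three in one of the two factors of this group has two double eigenvalues,
the primitive cube roots of unity. As $3\nmid8$, both eigenspaces give lines of
$X_8$, and these are multiple. So at least $160$ lines are multiple, and
$352+160=512=\deg\cF$.
\end{proof}

\section{Parabolic points on multiple lines}\label{s:vertices}

In Sections \ref{s:vertices}--\ref{s:class} we assume that \emph{$d\geq4$ and $\cF$
is supported on lines}. By Theorem \ref{count} we have $R\neq0$, so there are
multiple lines. A parabolic point on a multiple line will be called a
\emph{vertex}.

\subsection{The three polyhedra}
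Let $P$ be a binary form of degree $r\geq3$ without multiple roots. Linear
coordinates are \emph{adapted} to a root of $P$ if this root is $y=0$ and
\begin{equation}\label{adapted}
P=yx^{r-1}+c\,y^kx^{r-k}+(\text{higher powers of }y),\qquad k\geq3,\ c\neq0.
\end{equation}
Such coordinates exist, and are unique up to rescaling $x$ and $y$.

\begin{proposition}\label{vertex}
Let $o$ be a vertex. Take affine coordinates with origin $o$ and tangent plane
$z=0$. Then $f=PU$, where $U(0)=1$ and $P$ is linearly equivalent to $P_r$ for some
$r\in\{4,6,12\}$. Exactly $r$ lines pass through $o$. Each has $m_L=4-12/r$ and
ramification index $r-1$ at $o$.
\end{proposition}

\begin{proof}
Since $o$ is parabolic, \eqref{eqindex} holds for every line through $o$. If there
were only one, it would read $(e-1)(m_L+4)=4$, which is impossible for $m_L\geq1$.
So there are at least two lines, and the degenerate form $f_2$ vanishes at $o$. Let
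$P$ be the lowest homogeneous part of $f$, of degree $r\geq3$.

We claim that $P$ has no multiple root. Suppose that $y=0$ is a root of
multiplicity $j\geq2$, and put $i=r-j$.

$\bullet$ \emph{The case $i\geq2$.} For weights $(a,b)$ with $b/a$ slightly larger
than $1$, the initial form of $f$ is $g=x^iy^j$, up to a scalar. Write
$v=(x\alpha,y\beta)$. The derivatives of $(1+\alpha\tau)^i(1+\beta\tau)^j$ at
$\tau=0$ give the recurrence
$$
g_{l+1}=\bigl((i-l)\alpha+(j-l)\beta\bigr)g_l+l(i+j-l+1)\alpha\beta\,g_{l-1}.
$$
For $l=2$ it shows that $g_2=g_3=0$ forces $\alpha\beta g_1=0$. If $xy\neq0$ and
$v\neq0$, each of the conditions $\alpha=0$, $\beta=0$, $g_1=0$ implies
$g_2\neq0$. So $\Phi(g)$ is a non-zero multiple of $x^{5i-6}y^{5j-6}$. For $l=3$
the recurrence shows that the form $\theta$ of $g$ is
$(i-3)\,dx/x+(j-3)\,dy/y$.

This form is the limit, for $\tau\to0$, of the pull-backs of the form $\theta$ of
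$f$ under $(x,y)\mapsto(\tau^ax,\tau^by)$. By \eqref{log}, the exponent of $y$ in
the initial form of $Q$ is $j-3$. So its exponent in the initial form of
$\Phi(f)/Q$ is $4j-3\geq5$. But $\Phi(f)/Q$ is a unit times a product of distinct
linear forms, so this exponent is at most $1$.

$\bullet$ \emph{The case $i\leq1$.} Then exactly two lines pass through $o$. We may
assume that they are $x=0$ and $y=0$, and that $P=xy^{r-1}$. Their ramification
indices satisfy $2\leq e_1=r-1<e_2$. With $T=2M+12$, formula \eqref{eqindex} gives
$$
\frac1{e_1+1}+\frac1{e_2+1}=\frac12+\frac2T.
$$
Hence $(e_1,e_2,T)$ is $(2,3,24)$ or $(2,4,60)$, and the line $x=0$ has $m\geq4$.
For the weights $(1,e_2-1)$ the initial form of $f$ is $g=xy^2+c\,x^{e_2}y$ with
$c\neq0$. By Lemma \ref{mult}, $\Phi(g)$ is non-zero and has order $e_2-2\leq2$
along $x=0$. This is impossible, since $x^5$ divides $\Phi(f)$. The claim follows.

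$\bullet$ Take coordinates adapted to a root of $P$. By Lemma \ref{mult}, $\Phi(P)$
is non-zero and vanishes at this root to order $k-2\geq1$. Since $\Phi(P)$ is the
initial form of $\Phi(f)$, the root is a line of $X$, with $m=k-3$. So $r$ lines
pass through $o$, and $f=PU$. All these lines have $e=r-1$. By \eqref{eqindex} they
have the same $m$, and $r(m+4)=2rm+12$. Thus $m=4-12/r\geq1$ and
$r\in\{4,6,12\}$.

$\bullet$ It remains to identify $P$. Put $\pi(y)=P(1,y)=\sum a_jy^j$. The fourth
transvectant of $P$ with itself is a form of degree $2r-8$, given up to a constant
by
$$
r(r-1)\pi\pi''''-4(r-1)(r-3)\pi'\pi'''+3(r-2)(r-3)\pi''^2 .
$$
By \eqref{adapted} it vanishes to order at least $m$ at each root. As
$rm=4r-12>2r-8$, it is zero. For $j\geq3$, its coefficient of $y^{j-3}$ is
$r(r-1)j(j-1)(j-2)(j-k)a_j$ plus a polynomial in the preceding $a_i$. So $P$ is
determined by $a_k=c$, which can be scaled to $1$. The form $P_r$ also satisfies
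\eqref{adapted} at each root with $k=m+3$, so it is equivalent to $P$.
\end{proof}

Let $L$ be a multiple line. All its vertices have the same $r$, determined by
$m=m_L$. By Hurwitz' formula their number is $2(d-2)/(r-2)$. Any other point where
$L$ meets a line $L'$ is not parabolic, so it lies on no third line and $L'$ is
the transversal there. We call such a point a \emph{node}, and a \emph{special
node} if $L'$ is multiple. From $L^2=2-d$, $D\cdot L=7d-12$ and $R\cdot L=4d-12$ we
get
\begin{align}
\#\{\text{nodes on }L\}&=8d-14-\frac{2(d-2)(r-1)}{r-2}\ \geq\ 5d-8,\label{nodes}\\
\sum_{\text{nodes}}m_{L'}&=\frac{4(d-r)}{r-2}.\label{special}
\end{align}

\subsection{The group of a vertex}
Put $n=m+2\in\{3,4,5\}$ and $\zeta=e^{2\pi\mathrm{i}/n}$. For each root $a$ of
$P$, let $\sigma_a$ be the reflection $(x,y)\mapsto(x,\zeta y)$ in adapted
coordinates. Let $G\subset\GL_2(\IC)$ be the group generated by the $\sigma_a$.
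Then $P\circ g=\det(g)P$ for $g\in G$. The image of $G$ in $\mathrm{PGL}_2(\IC)$ is
the rotation group of the polyhedron, and $\det^n=1$, so $G$ is finite. We use the
following standard facts (see \cite{Kl} for the orbits):
\begin{itemize}
\item The orbits of $G$ on $\IP_1$ have lengths $r$, $2r-4$, $3r-6$ and $6r-12$.
The first two are the roots of $P$ and of its Hessian $H$. The form $H$ is
$G$-invariant.
\item The $\sigma_a$ are permuted transitively by conjugation. Two of them generate
$G$, since the rotations about two adjacent vertices generate the rotation group.
\item The group $G$ contains $-1$, as a commutator. Its irreducible representations
in spaces of binary forms are irreducible for the binary polyhedral group, so they
have dimension at most $6$.
\end{itemize}

\subsection{Normal coordinates}

\begin{proposition}\label{normal}
At a vertex there are affine coordinates in which $f=PU$ and
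$U=1+U_r+(\text{terms of degree}>r)$, where $U_r$ is a $G$-invariant form of degree
$r$, possibly zero.
\end{proposition}

\begin{proof}
Let $\cU_w$ be the space of binary forms of degree $w$ which, in coordinates
adapted to any root of $P$, have no terms in $y^2,\dots,y^{n-1}$. It is stable
under $G$.

$\bullet$ \emph{The lowest homogeneous part $U_w$ of $U-1$ lies in $\cU_w$.} In
adapted coordinates write $U_w=\sum u_jx^{w-j}y^j$. Then $\varphi$ has order $r-1$,
and $c_{j+1}=u_jx^{r-1+w-j}+\cdots$ for $1\leq j\leq n-1$. In particular
$s=O(x^w)$. The transversals have contact $n+1$, so
$f(x+sy,y)\equiv y\varphi\pmod{y^{n+1}}$. For $2\leq j\leq n-1$ this gives
$$
c_{j+1}+s\,c_j'+\dots+\frac{s^{j-1}}{(j-1)!}c_2^{(j-1)}+\frac{s^j}{j!}\varphi^{(j)}=0.
$$
All terms but the first have order at least $r-1+2w-j$. Hence $u_j=0$.

$\bullet$ \emph{We have $\cU_w=0$ for $2\leq w\leq r-2$ and
$\cU_{r-1}=\langle P_x,P_y\rangle$. The space $\cU_r$ is $\langle P\rangle$ if
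$r>4$, and $\langle P,H\rangle$ if $r=4$.} The listed forms do lie in these spaces,
being eigenvectors of $\sigma_a$ with eigenvalue $1$ or $\zeta$ in adapted
coordinates. If $r=w=4$, the quotient of the space of quartics by
$\langle P,H\rangle$ is irreducible and $x^2y^2\notin\cU_4$, so we are done.

In the other cases $2\leq w<2r-4$. For $u\in\cU_w$, the second transvectant
$$
H_{xx}u_{yy}-2H_{xy}u_{xy}+H_{yy}u_{xx}
$$
vanishes to order at least $n-2=m$ at each root of $P$. Its degree $2r-8+w$ is less
than $rm$, so it is zero. This is a linear differential equation of order two for
$u(1,y)$, regular at $y=0$. Hence $\dim\cU_w\leq2$. If $\cU_w$ is irreducible of
dimension two, the Wronskian of a basis is a semi-invariant of degree $2w-2$ which
does not vanish at the roots of $P$. The list of orbits then forces $w=r-1$.
Otherwise $\cU_w$ is spanned by semi-invariants of degree $w$, and the only
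candidate is $P$.

$\bullet$ We now make three substitutions, none of which changes $P$. The
substitution $(x,y,z)\mapsto(x,y,z)/(1+\ell)$, with $\ell$ linear in $x,y$, adds
$(1-r)\ell$ to $U_1$. So we may assume $U_1=0$, and then $U_2=\dots=U_{r-2}=0$. The
substitution $(x,y)\mapsto(x+\alpha z,y+\beta z)$ adds $\alpha P_x+\beta P_y$ to
$U_{r-1}$, without changing lower terms. So we may assume $U_{r-1}=0$. Finally the
first substitution with $\ell=cz$ adds $(1-r)cP$ to $U_r$, and makes it invariant.
\end{proof}

We call such coordinates \emph{normal}. If $x,y$ are moreover adapted to a line $L$
through the vertex, then $U_r$ has no term in $x^{r-1}y$, so along $L$
\begin{equation}\label{expansion}
\varphi=x^{r-1}\bigl(1+O(x^r)\bigr),\qquad s=O(x^{r+1}).
\end{equation}

\section{Symmetries}\label{s:symmetries}

Recall Pl\"ucker's formula. If a $\nu$-dimensional space of binary forms of degree
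$N$ has vanishing orders $a_0<\dots<a_{\nu-1}$ at a point, the \emph{weight} of the
point is $\sum(a_i-i)$. The sum of all weights is $\nu(N-\nu+1)$.

\subsection{The second axis}

\begin{proposition}\label{axis}
Let $L$ be a multiple line. There is a unique line $L^*\subset\IP_3$, skew to $L$,
which meets all the transversals of $L$. In normal coordinates at any vertex of
$L$, adapted to $L$, it is the line $x=t=0$.
\end{proposition}

\begin{proof}
The Pl\"ucker coordinates of the transversals are, up to sign,
$1,x,\varphi,x\varphi,s$ and $0$. At every point of $L$, in suitable coordinates,
$\varphi$ and $s$ are regular (use \eqref{expansion} at the vertices). So the
linear system spanned by these five functions has the same degree as the one
spanned by the first four, namely $d$. Suppose that the five functions are
independent. The total weight is then $5(d-4)$.

$\bullet$ At a vertex, \eqref{expansion} gives the orders $0,1,r-1,r$ and a fifth
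one at least $r+1$. The weight is at least $3(r-3)$.

$\bullet$ At a special node, take coordinates in which the other line is
$L':x=z=0$, and put $m'=m_{L'}$. The transversals of $L'$ sweep out a ruled surface
$$
y=\eta+x\,a(\eta),\quad z=x\,b(\eta),\qquad a(0)=b(0)=0,\ b'(0)\neq0.
$$
It is the graph of a function $\tilde f\equiv f\pmod{x^{m'+3}}$. Since $c_2(0)=0$
and $\varphi'(0)\neq0$, the functions $\tilde\varphi,\tilde s$ of $\tilde f$ along
$L$ are congruent to $\varphi,s$ modulo $x^{m'+3}$. With derivatives taken at
$\eta=0$, one finds
$$
\tilde\varphi=\frac{b'x}{1+a'x},\qquad
\tilde s=-\frac{b''x}{2b'}+\frac{a''x^2}{2(1+a'x)}.
$$
So $1,x,\tilde\varphi,x\tilde\varphi,\tilde s$ lie in a space of dimension three.
Hence two independent combinations of $1,x,\varphi,x\varphi,s$ vanish to order at
least $m'+3$, and the weight is at least $2m'$.

$\bullet$ By \eqref{special} the total weight is at least
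$$
\frac{6(r-3)(d-2)+8(d-r)}{r-2}=5(d-4)+\frac{rd-4}{r-2},
$$
a contradiction. As $1,x,\varphi,x\varphi$ are independent, there is a unique
relation
$$
s=\alpha+\beta\varphi-x(\gamma+\delta\varphi).
$$
Such a relation says exactly that the transversals meet the line
$x=\alpha y+\beta z$, $t=\gamma y+\delta z$. In normal coordinates,
\eqref{expansion} forces $\alpha=\beta=\gamma=\delta=0$.
\end{proof}

In coordinates with $L:y=z=0$ and $L^*:x=t=0$ we have $s=0$, hence
\begin{equation}\label{flat}
f\equiv y\varphi(x)\pmod{y^{n+1}},\qquad n=m_L+2.
\end{equation}
Define $\sigma_L(x:y:z:t):=(x:\zeta y:\zeta z:t)$. In normal coordinates at a
vertex, let $g\in G$ act on $(x,y)$ linearly and on $z$ by $\det g$. By Proposition
\ref{axis}, the $\sigma_L$ of the $r$ lines through the vertex are exactly the
$\sigma_a$.

\subsection{Quasi-invariants}

\begin{lemma}\label{quasi}
Let $j\geq3$, and let $u$ be a binary form of degree $N$ such that
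$u\circ\sigma_a-u$ vanishes to order at least $j$ at $a$, for every root $a$ of
$P$. If $u$ is not $G$-invariant, then $N>r(j-3)/2$.
\end{lemma}

\begin{proof}
The forms of degree $N$ with this vanishing property form a representation of $G$.
Let $V$ be a non-trivial irreducible summand, of dimension $\nu\leq6$. The fixed
spaces of the $\sigma_a$ in $V$ all have the same dimension $\nu_0$. Two of them
meet in $0$, so $\nu_0\leq\nu/2\leq3$. The image of $\sigma_a-1$ has dimension
$\nu-\nu_0$ and consists of forms of order at least $j$ at $a$. So each root has
weight at least $(\nu-\nu_0)(j-\nu_0)$ for $V$. Pl\"ucker's formula gives
$$
N\geq\nu-1+\frac r2(j-\nu_0).
$$
Either $\nu>1$ or $\nu_0=0$, and in both cases the lemma follows.
\end{proof}

\subsection{Multiple lines are axes of automorphisms}

\begin{theorem}\label{auto}
For every multiple line $L$, one has $\sigma_L(X)=X$.
\end{theorem}

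\begin{proof}
Let $\mu(L)$ be the order of $F\circ\sigma_L|_X$ along $L$. It is infinite exactly
when $\sigma_L(X)=X$. Locally $F\circ\sigma_L|_X$ is a unit times
$\zeta^{-1}f(x,\zeta y)-f(x,y)$, so $\mu(L)\geq4$ by \eqref{flat}. Suppose that the
theorem fails, and choose $L$ with $\mu=\mu(L)$ minimal. Then $F\circ\sigma_L$ cuts
out a divisor $\mu L+E$, with $L\not\subset E$ and
$$
E\cdot L=d+\mu(d-2).
$$
We estimate the local intersection numbers.

$\bullet$ The second line through a node is a transversal. It meets $L$ and $L^*$,
so it is stable under $\sigma_L$ and is a component of $E$. By \eqref{nodes}, the
nodes contribute at least $5d-8$.

$\bullet$ At a vertex, in normal coordinates,
$$
\zeta^{-1}f\circ\sigma_a-f=P\cdot(U\circ\sigma_a-U).
$$
By the minimality of $\mu$, every homogeneous part of $U$ satisfies the vanishing
hypothesis of Lemma \ref{quasi} with $j=\mu-1$. So all terms of $U\circ\sigma_a-U$
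have degree greater than $r(\mu-4)/2$. In coordinates adapted to $L$, the local
intersection number of $E$ and $L$ is the order in $x$ of the coefficient of $y^\mu$
in $P\cdot(U\circ\sigma_a-U)$. This order is greater than
$$
(r-1)+\frac{r(\mu-4)}2-(\mu-1)=\frac{(r-2)(\mu-4)}2+r-4.
$$
So the $2(d-2)/(r-2)$ vertices contribute more than $(d-2)(\mu-4)$.

Altogether $E\cdot L>5d-8+(d-2)(\mu-4)=d+\mu(d-2)$, a contradiction.
\end{proof}

In particular, the group $G$ of each vertex acts on $X$.

\section{The classification}\label{s:class}

\subsection{The possible degrees}
On a multiple line $L$, let $\Sigma=S/2\varphi'^2$ be the Schwarzian derivative of
$\varphi$. Then $\Sigma\,dx^2$ is a quadratic differential on $L$. By Lemma
\ref{index} its zeros are the special nodes, with orders $m_{L'}$. Its poles are
the vertices, where \eqref{expansion} gives
\begin{equation}\label{schwarz}
\Sigma=-\frac{r(r-2)}{2x^2}\bigl(1+O(x^r)\bigr).
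\end{equation}

\begin{lemma}\label{degrees}
Either some vertex has $r=d$, or $d=8$ and all vertices have $r=4$. In the second
case, the six vertices and the eight special nodes of each multiple line form an
octahedron and its dual cube.
\end{lemma}

\begin{proof}
By \eqref{special} we always have $r\leq d$. Suppose that $r<d$ at all vertices.
Let $L$ be a multiple line and $\kappa\geq1$ its number of special nodes.

$\bullet$ The Schwarzian derivative of $\int\sqrt\Sigma\,dx$ is
$$
\Xi=\frac{4\Sigma\Sigma''-5\Sigma'^2}{8\Sigma^2},
$$
and $\Xi\,dx^2$ is again a quadratic differential on $L$. Where $\Sigma$ has order
$a\neq0$, the coefficient of $x^{-2}$ in $\Xi$ is $-a(a+4)/8$. Consider
$$
\Bigl(\Xi+\frac{\Sigma}{r(r-2)}\Bigr)dx^2 .
$$
It has double poles at the special nodes, so it is not zero. By \eqref{schwarz} it
vanishes to order at least $r-2$ at each vertex, and it has no other poles. Its
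degree is $-4$, so $2(d-2)-2\kappa\leq-4$, that is $\kappa\geq d$. By
\eqref{special} this forces $r=4$.

$\bullet$ So all multiple lines have $m=1$. The line $L$ has $d-2$ vertices and
$\kappa=2d-8\geq d$ special nodes, and in particular $\kappa\geq8$. The projective
automorphisms of $X$ preserving $L$ induce a group $\Gamma$ on $L$, which is finite
because it permutes the vertices. At a special node, $\sigma_{L'}$ preserves $L$
and induces a rotation of order three. At a vertex, $-1\in G$ induces a rotation of
order two.

Since at least eight points have a stabilizer of order divisible by three, $\Gamma$
is tetrahedral, octahedral or icosahedral. The number of such points is then $8$,
$8$ or $20$. In the icosahedral case they form one orbit, so $d=14$. But the points
with stabilizer of even order form one orbit of length $30$, and there are only
$12$ vertices. Hence $\kappa=8$ and $d=8$. The six vertices form a
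$\Gamma$-invariant set, which must be the octahedron.
\end{proof}

\subsection{Identification of the surfaces}

\begin{theorem}\label{main}
Let $X\subset\IP_3$ be a smooth surface of degree $d\geq3$. The flecnodal divisor
of $X$ is supported on lines if and only if $X$ is a cubic or is projectively
equivalent to $X_4$, $X_6$, $X_8$ or $X_{12}$.
\end{theorem}

\begin{proof}
By Proposition \ref{examples}, it remains to treat the two cases of Lemma
\ref{degrees}.

$\bullet$ \emph{A vertex with $r=d$.} In normal coordinates the plane $z=0$ cuts
out the $d$ lines $P=0$, so we can write $F=zF_1-P$. The polynomial $F$ is a
semi-invariant of $G$. Hence the coefficient of each monomial $z^it^j$ in $F_1$ is
a semi-invariant binary form of degree less than $r$, that is, a constant. So
$F=\psi(z,t)-P(x,y)$. By Theorem \ref{count}, $X$ has more than $d^2$ lines. The
formula $d(d+\alpha)$ recalled in Section \ref{s:examples} shows that $\psi$ is
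equivalent to $P$. So $X\cong X_d$ with $d\in\{4,6,12\}$.

$\bullet$ \emph{The case $d=8$.} We show that any two such octics $X,X'$ are
projectively equivalent. Choose a multiple line on each. The differential
$\Sigma\,dx^2$ is determined by its divisor, given by Lemma \ref{degrees}, and by
\eqref{schwarz}. It determines $\varphi$ up to a projectivity of the target. So we
may assume that $X$ and $X'$ have the same $L$, $L^*$ and $\varphi$, and hence the
same transversals along $L$.

Fix a vertex $o\in L$. Take normal coordinates at $o$ for $X$ and for $X'$, both
adapted to $L$. The change of coordinates preserves $L$, $L^*$, $o$ and the tangent
plane, so it acts by
$$
x\mapsto\frac{\alpha x}{1+ax},\qquad\varphi\mapsto\frac{\beta\varphi}{1+b\varphi}.
$$
In both systems $\varphi=x^3(1+O(x^4))$. The terms in $x^4$ and $x^6$ give $a=b=0$,
so the change is diagonal and one system is normal for both surfaces. In it, the
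two forms $P$ are $y(x^3+cy^3)$ and $y(x^3+c'y^3)$. We can make $c'=c$ by applying
to $X'$ a map $(y,z)\mapsto(\lambda y,\lambda z)$, which preserves $L$, $L^*$ and
$\varphi$. Then the same group $G$ acts on $X$ and $X'$.

The line $L'$ through a special node of $L$ is common to $X$ and $X'$. For either
surface, $\sigma_{L'}$ preserves $L$, hence also $L^*$. On $L$ it is the rotation of
the octahedron with multiplier $\zeta$ at the node. This determines its action on
$L^*$, because it permutes the transversals. Finally it is the identity on $L'$.
These conditions determine a projectivity, so $\sigma_{L'}$ is the same for both
surfaces.

The eight maps $\sigma_{L'}$ generate a group which is transitive on the six
vertices of $L$, and $G$ is transitive on the four lines through $o$. So the orbit
of $L$ under the common automorphisms of $X$ and $X'$ has at least $1+6\cdot3=19$
lines. If $X\neq X'$, each of them has multiplicity at least four in $X\cap X'$, by
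\eqref{flat}. Since $4\cdot19>64$, we conclude that $X=X'$. By Proposition
\ref{examples} this unique octic is $X_8$.
\end{proof}

\section{A bound in the non-asymptotic case}\label{s:gap}

\begin{theorem}\label{gap}
Let $X$ be smooth of degree $d\geq4$. Assume that $\cF$ is reduced, that none of
its non-linear components is asymptotic or parabolic, and that no plane section of
$X$ has a point of multiplicity at least four. Then $X$ contains at most $d(7d-13)$
lines.
\end{theorem}

\begin{proof}
Let $\IP(T_X)$ be the threefold of tangent directions, and $\xi$ the class dual to
its tautological line bundle. Then
$$
h^3=0,\quad h^2\xi=d,\quad h\xi^2=d(d-4),\quad\xi^3=K_X^2-c_2(X)=d(10-4d).
$$
The scheme $Z:f_2=f_3=0$ contains no fibre, by the last hypothesis. So it is a
curve of class $(dh+2\xi)(dh+3\xi)$, and a local complete intersection. It is
reduced because $\cF$ is. The lines lift to pairwise disjoint components $\tilde L$
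of $Z$, with $\xi\cdot\tilde L=-2$. Let $Z'$ be the union of the other components.

$\bullet$ Use local coordinates $(x,y,p)$, with $v=(1,p)$. Let $g_j$ be the $j$-th
derivative of $f_y$ in the direction $v$, and $w:=2g_1\partial_y-f_{yy}v$. Where
$f_2(v)=0$ we have $f_2(u)=(v\wedge u)(u\wedge w)$ for all $u$. So $w$ gives the
other asymptotic direction, and is a section of $T_X$ twisted by $(3d-8)h-\xi$. Over
non-parabolic points, the derivative of $f_3(v)$ along $w$, taken on the surface
$f_2=0$, is thus a section of $(4d-8)h+2\xi$ on $Z$. On $Z$ one has $w(p)=-g_2$, so
this section is
$$
\hat S=2g_1g_3-3g_2^2-f_{yy}\,f_4(v).
$$
It is therefore regular on all of $Z$. On $\tilde L$ it restricts to $S$, and has
$4d-12$ zeros. It does not vanish identically on a component of $Z'$, because no
such component is tangent to $w$. Its total number of zeros is
$$
\bigl((4d-8)h+2\xi\bigr)(dh+2\xi)(dh+3\xi)=8d(d-3)(7d-13).
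$$

$\bullet$ Near a point of $\tilde L:y=p=0$, write $f_2=ya_1+pa_2$ and
$f_3=ya_3+pa_4$. By linkage, the ideal of $Z'$ is generated by $f_2,f_3$ and
$\Delta=a_2a_3-a_1a_4$. On $\tilde L$ we have
$(a_1,a_2,a_3,a_4)=(\varphi'',2\varphi',\varphi''',3\varphi'')$, so $\Delta=S$
there. Hence the scheme $\tilde L\cap Z'$ has length $4d-12$, and $\hat S$ vanishes
on it. So each line accounts for $4d-12$ zeros of $\hat S$ on $\tilde L$ and for at
least $4d-12$ zeros on $Z'$. Dividing the total by $8(d-3)$ gives the bound.
\end{proof}

\begin{remark}
For $d=4$ the bound is $60$, which is the second largest number of lines on a
smooth quartic \cite{DIS}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BR} T. Bauer and S. Rams, \emph{Counting lines on projective surfaces},
Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{24} (2023), 1285--1299.

\bibitem{BG} G. Bini and B. van Geemen, \emph{Geometry and arithmetic of Maschke's
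Calabi--Yau threefold}, arXiv:1110.0106.

\bibitem{BS} S. Boissi\`ere and A. Sarti, \emph{Counting lines on surfaces}, Ann.
Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{6} (2007), 39--52. Numbering as in
arXiv:math/0606100.

\bibitem{CHM} L. Caporaso, J. Harris and B. Mazur, \emph{How many rational points
can a curve have?}, The moduli space of curves, Progr. Math. \textbf{129},
Birkh\"auser, 1995, 13--31.

\bibitem{CV} O. Chalykh and A. Veselov, \emph{Commutative rings of partial
differential operators and Lie algebras}, Comm. Math. Phys. \textbf{126} (1990),
597--611.

\bibitem{Cl} A. Clebsch, \emph{Zur Theorie der algebraischen Fl\"achen}, J. Reine
Angew. Math. \textbf{58} (1861), 93--108.

\bibitem{DIS} A. Degtyarev, I. Itenberg and A. S. Sert\"oz, \emph{Lines on quartic
surfaces}, Math. Ann. \textbf{368} (2017), 753--809.

\bibitem{EH} D. Eisenbud and J. Harris, \emph{3264 and all that}, Cambridge
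University Press, 2016.

\bibitem{Kl} F. Klein, \emph{Vorlesungen \"uber das Ikosaeder und die Aufl\"osung
der Gleichungen vom f\"unften Grade}, Teubner, 1884.

\bibitem{MP} D. Mar\'in and J. V. Pereira, \emph{Rigid flat webs on the projective
plane}, Asian J. Math. \textbf{17} (2013), 163--192.

\bibitem{RS1} S. Rams and M. Sch\"utt, \emph{64 lines on smooth quartic surfaces},
Math. Ann. \textbf{362} (2015), 679--698.

\bibitem{RS2} S. Rams and M. Sch\"utt, \emph{Counting lines on surfaces, especially
quintics}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{20} (2020), 859--890.

\bibitem{Se} B. Segre, \emph{The maximum number of lines lying on a quartic
surface}, Quart. J. Math. Oxford \textbf{14} (1943), 86--96.

\bibitem{YZ} X. Yu and Z. Zhu, \emph{A smooth quintic surface with 85 lines and
Picard number 43}, arXiv:2609.26862.

\end{thebibliography}

\end{document}
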